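\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sn}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Weinstock inequalities for mean-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that balls are the only maximizers of the first nonzero Steklov eigenvalue among all smooth bounded mean-convex domains of given boundary area in $\R^n$, $n\geq4$, and in $\HH^n$, $n\geq6$. The domains need be neither star-shaped nor outward minimizing. The proof rests on a sharp inequality for the intersection of a mean-convex set with a sphere, derived from a maximum principle for the wave equation. In every dimension $n\geq3$, a short calibration argument also extends the known inequalities for outward-minimizing domains to a class of Lipschitz domains with no condition on the mean curvature.
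\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ stands for $\R^n$ or $\HH^n$ with $n\geq3$, and $\Om\subset M$ is a bounded connected open set whose boundary $\Sig$ is at least Lipschitz. A number $\sigma$ is a Steklov eigenvalue of $\Om$ if some nonzero harmonic function on $\Om$ satisfies $\partial_\nu u=\sigma u$ on $\Sig$, where $\nu$ is the outer normal. The smallest positive eigenvalue is
\begin{equation}\label{eq:rayleigh}
 \sigma_1(\Om)=\min\left\{\frac{\int_\Om|\nabla u|^2\,dv}{\int_\Sig u^2\,d\mu}:
 u\in H^1(\Om),\quad u|_\Sig\neq0,\quad \int_\Sig u\,d\mu=0\right\}.
\end{equation}
Let $\Om^*$ be a geodesic ball with $|\partial\Om^*|=|\Sig|$. We are concerned with the Weinstock inequality
\begin{equation}\label{eq:weinstock}
 \sigma_1(\Om)\leq\sigma_1(\Om^*).
\end{equation}
The survey \cite{CGGS24} describes its place in Steklov spectral geometry.

Weinstock \cite{W54} established \eqref{eq:weinstock} for simply connected planar domains. If the volume is fixed instead of the boundary area, the ball is optimal among all Euclidean domains by a theorem of Brock \cite{Br01}. Inequality \eqref{eq:weinstock}, in contrast, requires a geometric hypothesis when $n\geq3$, since Fraser--Schoen \cite{FS19} constructed contractible Euclidean domains that violate it.

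In $\R^n$ the inequality was proved for convex domains by Bucur--Ferone--Nitsch--Trombetti \cite{BFNT21}, and for star-shaped mean-convex domains by Kwong--Wei \cite{KW23}. The star-shaped mean-convex case in $\HH^n$ is due to Gu--Li--Wan \cite{GLW25} for $n\geq4$, and to Gu--Li--Wan \cite{GLW26} and Sun--Wang--Wang \cite{SWW26} for $n=3$. Most recently, Gao--Wei--Zhou \cite{GWZ26} treated smooth outward-minimizing domains in both spaces. These are the domains whose perimeter does not exceed that of any bounded superset. All of these proofs use inverse mean curvature flow.

The smooth domains in these results have one property in common. They are \emph{mean convex}, meaning that the mean curvature of $\Sig$ is nonnegative. It is natural to ask whether this local condition is enough by itself. It is much weaker than the hypotheses above. For instance, a thin tube coiled inside the unit ball can be mean convex and have arbitrarily large boundary area. The weak flow immediately replaces such a domain by its minimizing hull, and the area of $\Sig$ is lost. Our main result answers the question in Euclidean space of dimension at least four.

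\begin{theorem}\label{thm:euclid}
Let $n\geq4$, and let $\Om\subset\R^n$ be a bounded mean-convex domain with smooth boundary. Then
\begin{equation*}
 \sigma_1(\Om)\,|\partial\Om|^{\frac1{n-1}}\leq|\Sn^{n-1}|^{\frac1{n-1}},
\end{equation*}
and the inequality is strict unless $\Om$ is a ball.
\end{theorem}

The same method applies in hyperbolic space, with a stronger restriction on the dimension.

\begin{theorem}\label{thm:hyp}
Let $n\geq6$, and let $\Om\subset\HH^n$ be a bounded mean-convex domain with smooth boundary. Then \eqref{eq:weinstock} holds, and it is strict unless $\Om$ is a geodesic ball.
\end{theorem}

We have not been able to decide whether mean convexity suffices in $\R^3$, $\HH^3$, $\HH^4$ or $\HH^5$. The next theorem, however, extends both main theorems of \cite{GWZ26} in every dimension.

\begin{theorem}\label{thm:quasi}
Let $n\geq3$. Put $K=\frac n2\sqrt{n-1}$ if $M=\R^n$, and $K=\frac n2$ if $M=\HH^n$. Let $\Om\subset M$ be a bounded Lipschitz domain such that
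\begin{equation}\label{eq:quasi}
 |\Sig\cap B|\leq K\,|\partial B\setminus\Om|\qquad\text{for every geodesic ball }B.
\end{equation}
Then \eqref{eq:weinstock} holds, and it is strict unless $\Om$ is a geodesic ball.
\end{theorem}

If $\Om$ is outward minimizing, comparison with $\Om\cup U$ gives $|\Sig\cap U|\leq|\partial U\setminus\Om|$ for every smooth bounded open set $U$. Thus \eqref{eq:quasi} holds with constant $1$. It continues to hold for the image of $\Om$ under any $L$-bi-Lipschitz diffeomorphism of $M$ with $L^{2(n-1)}\leq K$, although such an image need not be mean convex.

Our proofs use no curvature flow. We test \eqref{eq:rayleigh} with functions $\phi(r)\theta_i$ in polar coordinates about a suitable origin $O$. The boundary integral is estimated by a radial vector field, in the spirit of the calibration used by Brasco--De Philippis--Ruffini \cite{BDR12} for Brock's inequality. With the radial profile of the eigenfunctions of a ball, this proves \eqref{eq:weinstock} unless $\Sig$ carries too much area near $O$. Theorem \ref{thm:quasi} follows directly.

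A mean-convex boundary may carry any amount of area near $O$. We therefore keep $\phi$ bounded below on $\Sig$. Near $O$ the test map then resembles the map $x/|x|$, which Vinokurov \cite{Vin26} used for a different normalization of $\sigma_1$. This change costs a definite amount of energy. We recover it by showing that a mean-convex boundary which comes close to $O$ must also be large at every greater radius. In $\R^n$, if $h=\dist(O,\R^n\setminus\Om)$ and $S_r$ is the sphere of radius $r$ about $O$, we prove
\begin{equation}\label{eq:slice-intro}
 \calH^{n-2}(\Sig\cap S_r)+\frac{n-1}{r}\,|S_r\setminus\Om|
 \geq 2|\Sn^{n-2}|\,r^{n-2}\Bigl(1-\frac{h^2}{r^2}\Bigr)^{\frac{n-1}2}
\end{equation}
for almost every $r>h$. The constant $2|\Sn^{n-2}|$ is optimal, as one sees when the complement of $\Om$ near $O$ is a thin slab. The main step towards \eqref{eq:slice-intro} compares the distance to a minimal boundary with the distance to a hyperplane, in distribution on each sphere. The restrictions on $n$ enter only when we weigh the gain from \eqref{eq:slice-intro} against the loss of energy.

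Section \ref{sec:slice} proves \eqref{eq:slice-intro} and its hyperbolic version. Section \ref{sec:radial} sets up the test functions and contains the proof of Theorem \ref{thm:quasi}. Theorems \ref{thm:euclid} and \ref{thm:hyp} are proved in Sections \ref{sec:euclid} and \ref{sec:hyp}. An explicit construction needed in dimension four is given in Appendix \ref{app}.

\section{Mean-convex sets in a ball}\label{sec:slice}

Fix an origin $O\in M$ with polar coordinates $(r,\theta)$, and let $B_r$ and $S_r$ be the ball and sphere about $O$. The metric is $dr^2+\lambda(r)^2g_{\Sn^{n-1}}$. Here $\lambda(r)=r$ and $\kappa=0$ in $\R^n$, while $\lambda(r)=\sinh r$ and $\kappa=1$ in $\HH^n$. We put
\begin{equation*}
 m=n-1,\qquad T=\frac{\lambda}{\lambda'},\qquad \omega=|\Sn^{n-1}|,\qquad
 \gamma_n=\frac{2|\Sn^{n-2}|}{\omega}=\Bigl(\int_0^{\pi/2}\sin^{n-2}t\,dt\Bigr)^{-1}.
\end{equation*}
The sequence $\gamma_n$ is increasing, with $\gamma_4=4/\pi$, $\gamma_5=3/2$ and $\gamma_6=16/(3\pi)$. We write $P(E)$ for the perimeter of $E$ in $M$, and $\partial^*E$ for its reduced boundary. The aim of this section is the following inequality.

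\begin{proposition}[Slice inequality]\label{prop:slice}
Let $\Om\subset M$ be a smooth bounded mean-convex domain, and let $h=\dist(O,M\setminus\Om)$. For almost every $\rho>0$,
\begin{equation}\label{eq:slice}
 \calH^{n-2}(\Sig\cap S_\rho)+\frac{m}{T(\rho)}|S_\rho\setminus\Om|
 \geq\omega\gamma_n\lambda(\rho)^{m-1}\Bigl(1-\frac{T(h)^2}{T(\rho)^2}\Bigr)_+^{m/2}.
\end{equation}
\end{proposition}

By Sard's theorem it is enough to consider $\rho>h$ such that $S_\rho$ is transverse to $\Sig$. Fix such a radius and set
\begin{equation*}
 B=B_\rho,\qquad A=B\setminus\overline\Om,\qquad V=S_\rho\setminus\Om.
\end{equation*}
Let $C$ minimize $P$ among the sets with $A\subset C\subset B$. We shall estimate $P(C)$ from both sides.

\subsection{The hull of the complement}

Let
\[
 k(r)=\lambda(r)^{1-m}\int_0^r\lambda(t)^{m-1}\,dt,
\]
so that a totally geodesic $m$-disc of radius $r$ has area $|\Sn^{n-2}|\lambda^{m-1}k$. Since $(\lambda^{m-1}T)'\leq m\lambda^{m-1}$, we have
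\begin{equation}\label{eq:k}
 k\geq\frac Tm,\qquad k'=1-(m-1)\frac kT\leq\frac kT.
\end{equation}

\begin{lemma}\label{lem:hull}
After a change on a null set, $C$ is closed and contains $\overline A$, and $\partial^*C\cap B$ is a smooth minimal hypersurface. This hypersurface is relatively open in $\partial C$ and contains every point of $\partial C\cap B$ that is touched by a ball in $M\setminus C$. Moreover,
\begin{equation}\label{eq:upper}
 P(C)\leq|V|+k(\rho)\,\calH^{n-2}(\Sig\cap S_\rho).
\end{equation}
\end{lemma}

\begin{proof}
Cutting off the gradient of the signed distance to $\Sig$ gives a smooth field $X$ with $|X|\leq1$ and $X=\nu$ on $\Sig$. By mean convexity, $\diver X\geq-L\dist(\cdot,\Sig)$ for some constant $L$.

Let $F\subset B$ be a set of finite perimeter whose inner trace on $S_\rho$ equals $1$ on $V$. Then $A$ and $A\cap F$ have the same trace, and the divergence theorem gives
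\[
 P(A)-P(A\cap F)\leq-\int_{A\setminus F}\diver X\,dv.
\]
Since $P(C)\leq P(F\cup A)\leq P(F)+P(A)-P(A\cap F)$, we obtain
\begin{equation}\label{eq:almost}
 P(C)\leq P(F)+L\int_{A\setminus F}\dist(\cdot,\Sig)\,dv.
\end{equation}

In particular, $P(C)\leq P(F)+\Lambda|C\mathbin\triangle F|$ whenever $C\mathbin\triangle F\Subset B$, with a fixed $\Lambda$. We use the standard regularity theory for such almost minimizers; see \cite[Chapters~21 and~28]{Maggi} and \cite{Tam84}. It allows us to replace $C$ by the support of $\chi_C\,dv$, and it shows that $\partial^*C\cap B$ is a $C^1$ hypersurface with H\"older continuous normal, relatively open in $\partial C$. A boundary point touched by a ball lies on this hypersurface, because a minimizing cone contained in a half-space is a half-space.

Now let $F$ be the image of $C$ at time $\varepsilon$ under a smooth flow with compact support in $B$. Then $A\setminus F$ lies within distance $O(|\varepsilon|)$ of $\Sig$, so the integral in \eqref{eq:almost} is $O(\varepsilon^2)$. Hence $\partial^*C\cap B$ is stationary, and therefore smooth and minimal.

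To prove \eqref{eq:upper}, let $\Phi_\varepsilon$ be the flow of $-k(r)\partial_r$. By \eqref{eq:k}, the divergence of $k\partial_r$ along any tangent hyperplane is at least $k'+(m-1)k/T=1$. Thus, for $\varepsilon>0$, the map $\Phi_\varepsilon$ multiplies areas by at most $e^{-\varepsilon}$. Take
\[
 F=\Phi_\varepsilon(C)\cup\bigcup_{0<t\leq\varepsilon}\Phi_t(V).
\]
The two pieces of $F$ meet along $\Phi_\varepsilon(V)$, so
\[
 P(F)\leq e^{-\varepsilon}\bigl(P(C)-|V|\bigr)+|V|
 +\varepsilon k(\rho)\calH^{n-2}(\Sig\cap S_\rho)+O(\varepsilon^2).
\]
Every point of $A\setminus F$ is again within distance $O(\varepsilon)$ of $\Sig$. We insert this bound in \eqref{eq:almost}, divide by $\varepsilon$, and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{A comparison theorem for the distance function}

Let $d=\dist(\cdot,C)$ and $h'=d(O)$, so that $h'\leq h$. If $0<d(x)<\rho-r(x)$, every point of $C$ nearest to $x$ lies on the minimal hypersurface $\partial^*C\cap B$. We use the Heintze--Karcher comparison \cite{HK78} in two forms. First, up to the cut locus, the normal exponential map of this hypersurface has Jacobian at most $\lambda'(t)^m$ at distance $t$. Second,
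\begin{equation}\label{eq:laplace}
 \Delta d\leq m\kappa T(d)\qquad\text{in distributions on }\{0<d<\rho-r\}.
\end{equation}
Let $\Pi$ be a totally geodesic hyperplane at distance $h'$ from $O$, and put $d_0=\dist(\cdot,\Pi)$. For $\Pi$ and $d_0$, both statements hold with equality.

On the triangle $\mathcal T=\{(r,t):r>0,\ t>0,\ r+t<\rho\}$ define
\[
 U(r,t)=\frac1\omega\bigl|\{\theta\in\Sn^{n-1}:d(r,\theta)>t\}\bigr|,
\]
and define $U_0$ in the same way from $d_0$.

\begin{lemma}\label{lem:comparison}
We have $U\leq U_0$ almost everywhere in $\mathcal T$.
\end{lemma}

The proof uses the classical device of regarding the radius of a spherical mean as a time variable; see \cite{John}, and \cite{Wei57} for related maximum principles.

\begin{proof}
Let $\chi(x,t)=\mathbf 1_{\{d(x)>t\}}$. Let $\varphi(x,t)\geq0$ be a test function supported in $\{t>0,\ r+t<\rho\}$, and put $\widetilde\varphi(x)=\varphi(x,d(x))$. Since $|\nabla d|=1$ almost everywhere on $\{d>0\}$, inequality \eqref{eq:laplace} gives
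\[
 \bigl\langle\Delta\chi-\chi_{tt}+m\kappa T(t)\chi_t,\varphi\bigr\rangle
 =-\int_M\bigl(\langle\nabla d,\nabla\widetilde\varphi\rangle+m\kappa T(d)\widetilde\varphi\bigr)\,dv\leq0.
\]
Equality holds with $d_0$ in place of $d$. Taking $\varphi$ radial, we find that $D=U_0-U$ satisfies
\[
 D_{rr}+\frac m{T(r)}D_r-D_{tt}+m\kappa T(t)D_t\geq0
\]
in distributions on $\mathcal T$. For $\Psi=\bigl(\lambda(r)/\lambda'(t)\bigr)^{m/2}D$ this becomes
\begin{equation}\label{eq:wave}
 \Psi_{rr}-\Psi_{tt}\geq Q\Psi,\qquad
 Q=\frac{m(m-2)}{4\lambda(r)^2}+\frac{\kappa\,m(m+2)}{4\lambda'(t)^2}\geq0.
\end{equation}

We need two facts about the sides of $\mathcal T$. Both $U$ and $U_0$ are monotone in $t$, and $U_0(r,0+)=1$. Also, $d$ and $d_0$ differ from $h'$ by at most $r$ on $S_r$, so $D(r,t)=0$ when $|t-h'|>r$. Therefore
\begin{equation}\label{eq:sides}
 \Psi(r,0+)\geq0,\qquad \int_0^{\rho-r}|\Psi(r,t)|\,dt\leq2r\lambda(r)^{m/2}.
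\end{equation}
In particular, $Q\Psi$ is integrable on $\mathcal T$.

Given $0\leq f\in C_c^\infty(\mathcal T)$, set
\[
 \varphi(r,t)=\frac12\int_r^\rho\int_{|t-(r'-r)|}^{t+r'-r}f(r',t')\,dt'\,dr'.
\]
By d'Alembert's formula with odd reflection in $t$, the function $\varphi$ is smooth and solves $\varphi_{rr}-\varphi_{tt}=f$. It is nonnegative, and it vanishes on $\{t=0\}$ and near $\{r+t=\rho\}$. Let $\eta\geq0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Test \eqref{eq:wave} with $\varphi\,\eta(r/\delta)\eta(t/\varepsilon)$. As $\varepsilon\downarrow0$, the terms containing derivatives of $\eta(t/\varepsilon)$ converge to
\[
 -\int_0^\rho\Psi(r,0+)\varphi_t(r,0)\eta(r/\delta)\,dr\leq0.
\]
By \eqref{eq:sides}, the terms containing derivatives of $\eta(r/\delta)$ are $O(\delta^{m/2})$. Hence $\iint_{\mathcal T}\Psi f\geq\iint_{\mathcal T}Q\Psi\varphi$. As $f$ is arbitrary, for almost every $(r,t)\in\mathcal T$ we have
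\begin{equation}\label{eq:duhamel}
 \Psi(r,t)\geq\frac12\int_0^r\int_{|t-(r-r')|}^{t+r-r'}(Q\Psi)(r',t')\,dt'\,dr'.
\end{equation}

Let $N(r)=\int_0^{\rho-r}\max\{-\Psi(r,t),0\}\,dt$. Taking negative parts in \eqref{eq:duhamel} and integrating in $t$, we get, for almost every $r$,
\[
 N(r)\leq\int_0^r(r-r')\Bigl(\frac{m(m-2)}{4r'^2}+\frac{m(m+2)}4\Bigr)N(r')\,dr'.
\]
By \eqref{eq:sides}, the essential supremum $N_*$ of $r^{-1-m/2}N(r)$ on $(0,r_0)$ is finite. The last inequality gives
\[
 N_*\leq\Bigl(\frac{m-2}{m+2}+r_0^2\Bigr)N_*.
\]
Thus $N=0$ almost everywhere on $(0,r_0)$ when $r_0$ is small. Gronwall's inequality extends this to $(0,\rho)$.
\end{proof}

\subsection{Proof of the slice inequality}

The lower bound for $P(C)$ is a two-sheeted counterpart of the Brendle--Hung area estimate \cite{BH17} for minimal submanifolds through a prescribed point.

\begin{lemma}\label{lem:lower}
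We have $P(C)\geq2|\Pi\cap B_\rho|$.
\end{lemma}

\begin{proof}
Let $G\geq0$ be continuous, with compact support in $(h',\rho)$ and integral $1$. Put $u=r+d$ and
\[
 I=\int_BG(u)\,\partial_ru\,\lambda'(d)^{-m}\,dv.
\]
Define $I_0$ in the same way from $d_0$. We evaluate these integrals in two systems of coordinates.

Along each ray from $O$, the function $u$ is Lipschitz and non-decreasing. For $h'<w<\rho$, let $r_w(\theta)$ be the largest $r$ with $u(r,\theta)\leq w$. If $0<r<w$, then $r_w(\theta)\geq r$ exactly when $d(r,\theta)\leq w-r$. The function $\Theta_w(r)=\bigl(\lambda(r)/\lambda'(w-r)\bigr)^m$ increases on $[0,w]$ and vanishes at $0$. Polar coordinates give
\begin{align*}
 I&=\int G(w)\int_{\Sn^{n-1}}\Theta_w(r_w(\theta))\,d\theta\,dw\\
 &=\omega\int G(w)\int_0^w\Theta_w'(r)\bigl(1-U(r,w-r)\bigr)\,dr\,dw.
\end{align*}
Hence $I\geq I_0$ by Lemma \ref{lem:comparison}.

The set $C$ contributes $\int G(w)|C\cap S_w|\,dw$ to $I$. Outside $C$ we use normal coordinates $(y,t)$ over $\partial^*C\cap B$. There
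\[
 \partial_ru=1+\langle\nabla r,\nabla d\rangle=\partial_tu\geq0,
\]
and $u=r(y)$ at $t=0$. By the Jacobian bound, $B\setminus C$ contributes at most
\[
 \int_{\partial^*C\cap B}\int_{r(y)}^\infty G(w)\,dw\,d\calH^{m}(y)
 =\int G(w)\,|\partial^*C\cap B_w|\,dw.
\]
Intersection with a ball does not increase perimeter, so
\[
 I\leq\int G(w)P(C\cap B_w)\,dw\leq P(C).
\]
The same computation is exact on each side of $\Pi$, and gives $I_0=2\int G(w)|\Pi\cap B_w|\,dw$. It remains to let $G$ concentrate at $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slice}]
By the Pythagorean theorem in $M$, the radius $\varrho$ of the disc $\Pi\cap B_\rho$ satisfies
\[
 \frac{\lambda(\varrho)^2}{\lambda(\rho)^2}=1-\frac{T(h')^2}{T(\rho)^2}\geq1-\frac{T(h)^2}{T(\rho)^2}.
\]
The ratio $k/\lambda$ is non-increasing by \eqref{eq:k}. Therefore
\[
 |\Pi\cap B_\rho|\geq|\Sn^{n-2}|\,k(\rho)\lambda(\rho)^{m-1}\Bigl(1-\frac{T(h)^2}{T(\rho)^2}\Bigr)^{m/2}.
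\]
Combine this with Lemma \ref{lem:lower} and \eqref{eq:upper}, divide by $k(\rho)$, and use $1/k\leq m/T$.
\end{proof}

\section{Radial test functions}\label{sec:radial}

\subsection{The eigenfunctions of a ball}

Let
\[
 g(r)=\lambda(r)^{-m}\int_0^r\lambda(t)^m\,dt,\qquad s=\frac{g'}g.
\]
The functions $g(r)\theta_i$ are harmonic, and $\sigma_1(B_r)=s(r)$; see \cite{BS14,GLW25}. In $\R^n$ we simply have $g=r/n$. From $m\lambda^m<(\lambda^mT)'\leq n\lambda^m$ we get
\begin{equation}\label{eq:g}
 \frac Tn\leq g<\frac Tm,\qquad g'=1-\frac{mg}T>0,\qquad s'=-s^2-\frac{ms}T+\frac m{\lambda^2}.
\end{equation}
A dot will denote the derivative $T\,d/dr$ with respect to $\log\lambda$. Introduce
\[
 \tau=\kappa T^2\in[0,1),\qquad\alpha=\frac{\dot g}g=Ts,\qquad
 \beta=\frac m{\lambda\lambda's},\qquad p=-\frac{\dot s}s=m+\alpha-\beta.
\]
As $r\downarrow0$, the quantities $\alpha$, $p$ and $s\lambda$ tend to $1$. Direct calculation gives
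\begin{equation}\label{eq:system}
 \alpha\beta=m(1-\tau),\quad\dot\tau=2\tau(1-\tau),\quad
 \dot\alpha=\alpha(1-\tau-p),\quad\dot\beta=-\beta(1+\tau-p).
\end{equation}
Several of the following properties appear in \cite[Section~3]{GLW25}. We include a short proof.

\begin{lemma}\label{lem:g}
We have $1\leq p\leq1+\tau$ and $1-\tau\leq\alpha\leq1$. The functions $s\lambda$ and $g/\lambda$ are non-increasing, and the functions $g/T$ and $g^2p$ are non-decreasing. In particular, $s\lambda\leq1$, and $s$ decreases strictly from $\infty$ to $0$.
\end{lemma}

\begin{proof}
We use the following observation:
\begin{equation}\label{eq:ode}
 \text{if }\ \dot y+by\geq0,\quad b\geq0,\quad y(0+)=0,\quad\text{then }y\geq0.
\end{equation}
It holds because $y$ is non-decreasing wherever it is negative. By \eqref{eq:system}, the functions $y_1=p-1$ and $y_2=1+\tau-p$ satisfy
\[
 \dot y_1+(\alpha+\beta+\tau)y_1=(m-1)\tau,\qquad
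 \dot y_2+(\alpha+\beta)y_2=2\tau(1-\tau+\alpha).
\]
This proves the bounds on $p$. It follows that $\dot\alpha\leq0$, so $\alpha\leq1$ and $\alpha-(1-\tau)=\alpha(p-\alpha)/m\geq0$. The dot derivatives of $\log(s\lambda)$, $\log(g/\lambda)$ and $\log(g/T)$ are $1-p$, $\alpha-1$ and $\alpha-1+\tau$. Finally, the dot derivative of $g^2p$ is $g^2\bigl(\alpha(1+p-\tau)+\beta y_2\bigr)\geq0$.
\end{proof}

\subsection{The choice of origin}

From now on $\sigma=\sigma_1(\Om)$. By a \emph{profile} we mean a locally Lipschitz function $\phi$ on $[0,\infty)$ that is positive on $(0,\infty)$. Since $n\geq3$, the functions $\phi(r)\theta_i$ lie in $H^1(\Om)$ even when $\phi(0)>0$. Their total energy density is
\[
 q_\phi=(\phi')^2+\frac{m\phi^2}{\lambda^2}.
\]
Our profile will depend on the position of the origin. We therefore need a version of Weinberger's centering argument \cite{We56} that serves all profiles at once.

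\begin{lemma}\label{lem:origin}
There is an origin $O\in M$ such that
\begin{equation}\label{eq:test}
 \sigma\int_\Sig\phi(r)^2\,d\mu\leq\int_\Om q_\phi(r)\,dv\qquad\text{for every profile }\phi.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not, and let $\mathcal B$ be a closed ball containing $\overline\Om$ in its interior. For fixed $\phi$, both sides of \eqref{eq:test} are continuous in $O$. Hence there are finitely many profiles $\phi_j$ and a continuous partition of unity $\chi_j$ on $\mathcal B$ such that \eqref{eq:test} fails for $\phi_j$ whenever $\chi_j(O)>0$. The profile
\[
 \phi_O=\Bigl(\sum_j\chi_j(O)\phi_j^2\Bigr)^{1/2}
\]
satisfies $q_{\phi_O}\leq\sum_j\chi_j(O)q_{\phi_j}$ by the Cauchy--Schwarz inequality. So \eqref{eq:test} fails for $\phi_O$ at every $O\in\mathcal B$. On the other hand, the vector field
\[
 O\longmapsto\int_\Sig\phi_O\bigl(\dist(O,y)\bigr)\frac{\exp_O^{-1}y}{\dist(O,y)}\,d\mu(y)
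\]
is continuous by dominated convergence, and it points inward on $\partial\mathcal B$. It therefore vanishes at some $O$. For this origin the functions $\phi_O(r)\theta_i$ have mean zero on $\Sig$. Inserting them in \eqref{eq:rayleigh} and summing yields \eqref{eq:test} for $\phi_O$, a contradiction.
\end{proof}

We fix this origin for the rest of the paper.

\subsection{A calibration}

Define $R$ by $s(R)=\sigma$. Since $s$ is strictly decreasing, \eqref{eq:weinstock} is equivalent to
\begin{equation}\label{eq:goal}
 |\Sig|\leq|S_R|,
\end{equation}
with the same cases of equality. Define $c$, $a$ and $W$ by
\begin{equation}\label{eq:c}
 c=\frac{p(R)}m\,g(R)^2,\qquad g(a)^2=c,\qquad W=(g^2-c)_+.
\end{equation}
Since $p<2\leq m$, we have $0<a<R$. In $\R^n$ we have $a=R/\sqrt m$. Put
\[
 f_0=q_g-\sigma\diver(W\partial_r).
\]
From $q_g=\diver(gg'\partial_r)$ we obtain $\int_{B_R}f_0\,dv=\sigma c|S_R|$. For $r>a$,
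\[
 Tq_g=sg^2(\alpha+\beta),\qquad
 T\diver(W\partial_r)=\dot W+mW=g^2(\alpha+\beta)+g^2p-mc.
\]
Consequently,
\begin{equation}\label{eq:f0}
 \frac{Tf_0}\sigma=\Bigl(\frac s\sigma-1\Bigr)g^2(\alpha+\beta)+\bigl((g^2p)(R)-g^2p\bigr)\qquad(r>a).
\end{equation}
On $(0,a)$ we have $f_0=q_g$. Lemma \ref{lem:g} now shows that $f_0>0$ for $r<R$ and $f_0<0$ for $r>R$. A single change of sign, for a different radial density, is also the key point in \cite{SWW26}.

\begin{proposition}\label{prop:calibration}
Let $\Om$ be a bounded Lipschitz domain, and let $K$ be as in Theorem \ref{thm:quasi}. If $|\Sig\cap B_r|\leq K|S_r\setminus\Om|$ for all $r<a$, then \eqref{eq:goal} holds, with equality only if $\Om=B_R$.
\end{proposition}

\begin{proof}
Use \eqref{eq:test} with $\phi=g$, and write $g^2=c+W-(c-g^2)_+$. Since $W\geq W\langle\partial_r,\nu\rangle$, the divergence theorem gives
\[
 \sigma c|\Sig|\leq\int_\Om f_0\,dv+\sigma\int_\Sig(c-g^2)_+\,d\mu.
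\]
By hypothesis,
\[
 \int_\Sig(c-g^2)_+\,d\mu=\int_0^a2gg'\,|\Sig\cap B_r|\,dr\leq\int_{B_a\setminus\Om}2Kgg'\,dv.
\]
In view of the sign of $f_0$, it follows that
\[
 \sigma c\bigl(|S_R|-|\Sig|\bigr)\geq\int_{\Om\mathbin\triangle B_R}|f_0|\,dv-\int_{B_a\setminus\Om}2K\sigma gg'\,dv.
\]
For $0<r<a$ we have $s>\sigma$, and in $\R^n$ even $s>\sqrt m\,\sigma$. Since $s\lambda\leq1$, we get $f_0=q_g\geq n(g')^2=nsgg'>2K\sigma gg'$ on this interval. Hence the right-hand side is positive unless $|\Om\mathbin\triangle B_R|=0$. For a Lipschitz domain the latter means $\Om=B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Apply \eqref{eq:quasi} to the balls $B_r$ and use Proposition \ref{prop:calibration}.
\end{proof}

\subsection{The basic estimate for mean-convex domains}

Now let $\Om$ be smooth and mean convex, and put $h=\dist(O,M\setminus\Om)$. If $h\geq a$, then $\Sig\cap B_a$ is empty and Proposition \ref{prop:calibration} applies. Theorems \ref{thm:euclid} and \ref{thm:hyp} are thus reduced to the implication
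\begin{equation}\label{eq:remaining}
 h<a\quad\Longrightarrow\quad|\Sig|<|S_R|.
\end{equation}
To prove it, we add a tangential term to the calibration.

\begin{proposition}\label{prop:basic}
Let $\phi$ be a profile and let $c_1,R_1>0$. Let $Z$ be a locally Lipschitz function on $[0,\infty)$ that vanishes near $0$, and let $Y\geq0$ be a bounded measurable function with compact support in $(0,R_1]$. Put $f=q_\phi-\sigma\diver(Z\partial_r)$, and assume that
\begin{equation}\label{eq:admissible}
 \phi^2\geq c_1+\sqrt{Z^2+Y^2}\ \text{ on }[h,\infty),\qquad
 f\geq\frac{m\sigma Y}T\ \text{ a.e. on }(0,R_1).
\end{equation}
Then
\begin{equation}\label{eq:basic}
 \frac{\sigma c_1|\Sig|}\omega\leq\int_0^{R_1}q_\phi\lambda^m\,dr-\sigma Z(R_1)\lambda(R_1)^m
 +\int_{R_1}^\infty f_+\lambda^m\,dr-\calD,
\end{equation}
where
\begin{equation}\label{eq:D}
 \calD=\sigma\gamma_n\int_0^{R_1}Y\lambda^{m-1}\Bigl(1-\frac{T(h)^2}{T^2}\Bigr)_+^{m/2}dr.
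\end{equation}
\end{proposition}

\begin{proof}
On $\Sig$ we have $r\geq h$ and $\langle\partial_r,\nu\rangle^2+|\nabla^\Sig r|^2=1$. Hence
\[
 \phi^2\geq c_1+Z\langle\partial_r,\nu\rangle+Y|\nabla^\Sig r|.
\]
Insert this in \eqref{eq:test}. The divergence theorem, the coarea formula on $\Sig$ and Proposition \ref{prop:slice} give
\begin{align*}
 \sigma c_1|\Sig|&\leq\int_\Om f\,dv-\sigma\int_0^{R_1}Y(r)\,\calH^{n-2}(\Sig\cap S_r)\,dr\\
 &\leq\int_\Om f\,dv+\int_{B_{R_1}\setminus\Om}\frac{m\sigma Y}T\,dv-\omega\calD.
\end{align*}
By \eqref{eq:admissible}, the two integrals in the last line add up to at most $\int_{B_{R_1}}f\,dv+\int_{M\setminus B_{R_1}}f_+\,dv$. This is \eqref{eq:basic}.
\end{proof}

For $n\geq5$ one simple choice works in both geometries. From now on we write $x=\lambda(r)/\lambda(R)$.

\begin{corollary}\label{cor:gain}
Let $n\geq5$ and $h<a$. Then $\sigma c\bigl(|\Sig|-|S_R|\bigr)\leq\omega(\calL-\calD)$, where
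\[
 \calL=c\int_h^as^2\lambda^m\,dr,\qquad
 \calD=\frac45\sigma\gamma_n\int_a^R(1-x)W\lambda^{m-1}\Bigl(1-\frac{T(h)^2}{T^2}\Bigr)^{m/2}dr.
\]
\end{corollary}

\begin{proof}
Take $c_1=c$, $R_1=R$, $\xi=\frac45(1-x)_+$, and
\[
 Y=\xi W,\qquad Z=\sqrt{1-\xi^2}\,W,\qquad
 \phi=\begin{cases}\sqrt c\,g/g(h),&r<h,\\ \sqrt c,&h\leq r\leq a,\\ g,&r>a.\end{cases}
\]
The first condition in \eqref{eq:admissible} is an equality, and the second is trivial on $(0,a)$.

On $(a,R)$, Lemma \ref{lem:g} gives $s/\sigma\geq1/x$ and $g^2(\alpha+\beta)\geq\dot W+mW\geq mW$. So \eqref{eq:f0} yields $Tf_0/\sigma\geq m(1-x)W=\frac54mY$. Since $\dot\xi=-\frac45x$ and $\sqrt{1-\xi^2}\geq x$, we also have
\[
 \dot Z+mZ\leq\dot W+mW+\tfrac45Y.
\]
Thus $Tf/\sigma\geq(\frac54m-\frac45)Y\geq mY$, because $m\geq4$. For $r>R$ we have $f=f_0<0$.

Finally, $(s\lambda^m)'=m\lambda^{m-2}-s^2\lambda^m$ by \eqref{eq:g}. Therefore
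\[
 \int_0^aq_\phi\lambda^m\,dr=c\,(s\lambda^m)(h)+c\int_h^am\lambda^{m-2}\,dr
 =c\,(s\lambda^m)(a)+\calL=\int_0^aq_g\lambda^m\,dr+\calL,
\]
where $(s\lambda^m)(0)=0$. The right-hand side of \eqref{eq:basic} thus equals $\sigma c\lambda(R)^m+\calL-\calD$.
\end{proof}

\section{The Euclidean case}\label{sec:euclid}

Here we verify \eqref{eq:remaining} in $\R^n$. Corollary \ref{cor:gain} suffices for $n\geq5$. Dimension four requires a more efficient profile.

\subsection{Dimensions five and higher}

\begin{proof}[Proof of Theorem \ref{thm:euclid} for $n\geq5$]
Rescale so that $R=\sigma=1$. Then $a=m^{-1/2}\leq\frac12$ and $W=c(mr^2-1)_+$. Assume $h<a$ and put $v=mh^2\in[0,1)$. Since $(1-v^t)/t$ is decreasing in $t>0$,
\[
 \frac\calL c=a^{n-2}\,\frac{1-v^{(n-2)/2}}{n-2}\leq2^{5-n}\,\frac{1-v^{3/2}}{24}.
\]
In $\calD$ we keep only the interval $[\frac12,1]$. Using $\gamma_n\geq\frac32$ and Bernoulli's inequality, we get
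\[
 \frac\calD c\geq2^{5-n}\,\frac65\int_{1/2}^1(1-r)(4r^2-1)r^3\Bigl(1-\frac v{2r^2}\Bigr)dr
 =2^{5-n}\Bigl(\frac{327}{5600}-\frac{19}{400}v\Bigr).
\]
Hence
\[
 2^{n-5}\,\frac{\calD-\calL}c\geq\frac1{60}-\frac v{20}+\frac{v^{3/2}}{24}\geq\frac3{500},
\]
the minimum being attained at $v=\frac{16}{25}$. Corollary \ref{cor:gain} gives \eqref{eq:remaining}.
\end{proof}

\subsection{Dimension four}

Let $n=4$ and
\[
 w(r)=r^2+\frac1{54r^2}-\frac8{27}.
\]
Then $w(1)=\frac{13}{18}$, and
\begin{equation}\label{eq:divw}
 \diver(w\partial_r)=5r+\frac1{54r^3}-\frac8{9r}\geq\frac{223}{54}+5(r-1)\qquad(r\geq1).
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:four}
There are a locally Lipschitz function $Z$ and a bounded measurable function $Y\geq0$ with the following properties.
\begin{enumerate}
\item $Z=Y=0$ on $[0,\frac12)$, while $Z=w$ and $Y=0$ on $[1,\infty)$.
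\item On $[\frac12,1]$ we have $\sqrt{Z^2+Y^2}\leq w$, and $Z'+3(Z+Y)/r\leq\frac{223}{54}$ almost everywhere.
\item $\int_0^1Yr^2\,dr>0.03306$ and $\int_0^1Y\,dr<0.06$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:euclid} for $n=4$]
Rescale so that $\sigma=\frac{216}{223}$. Assume $h<a$, so that $y:=h^2<1/(3\sigma^2)<0.356$. Define a $C^1$ function by
\[
 \psi(r)=\sqrt{\frac8{27}}\quad\text{if }r^2\leq\frac16,\qquad
 \psi(r)=r+\frac1{108r^3}\quad\text{if }r^2\geq\frac16.
\]
For $r^2\geq\frac16$ we have $\psi^2\geq\frac8{27}+w$ and $q_\psi=4+\frac1{972}r^{-8}$. Let $\phi=\psi$ on $[h,\infty)$, and let $\phi=\psi(h)r/h$ on $[0,h)$.

We apply Proposition \ref{prop:basic} with $c_1=\frac8{27}$, $R_1=1$, and the functions of Lemma \ref{lem:four}. Since $\psi(h)\geq h$, we have $q_\phi\geq4=\frac{223}{54}\sigma$ on $[\frac12,1]$. Together with $\psi^2\geq c_1$, this shows that \eqref{eq:admissible} holds.

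We now estimate the terms of \eqref{eq:basic}. For $r\geq1$, inequality \eqref{eq:divw} gives $f\leq\frac1{972}-4(r-1)$. Hence $\int_1^\infty f_+r^3\,dr<10^{-6}$. Direct integration gives
\[
 \int_0^1q_\phi r^3\,dr=\frac{4103}{3888}-S(y),\qquad
 S(y)=\begin{cases}\dfrac{4y}{27},&y\leq\dfrac16,\\[2ex]
 \dfrac1{27}-\dfrac1{2916y^2},&y\geq\dfrac16.\end{cases}
\]
The function $S$ is $C^1$, increasing and concave. Jensen's inequality for the measure $Yr^2\,dr$ and Lemma \ref{lem:four}(3) yield
\[
 \calD=\frac{4\sigma}\pi\int_0^1Yr^2\Bigl(1-\frac y{r^2}\Bigr)_+^{3/2}dr\geq0.0407\,(1-1.82y)^{3/2}.
\]
Moreover,
\[
 \frac{4103}{3888}-\frac{13}{18}\sigma-\frac{c_1}{\sigma^2}=0.03993\ldots
\]
Since $|S_R|=\omega\sigma^{-3}$, inequality \eqref{eq:basic} implies
\begin{equation}\label{eq:four-final}
 \frac{\sigma c_1}\omega\bigl(|\Sig|-|S_R|\bigr)<0.04-S(y)-0.0407\,(1-1.82y)^{3/2}.
\end{equation}

On $[0,0.3]$ we use $(1-1.82y)^{3/2}\geq1-2.73y$. The concave function $S(y)+0.0407(1-2.73y)$ exceeds $0.0405$ at both endpoints, and hence on the whole interval. On $[0.3,0.356]$ we have $S(y)>0.033$ and $(1-1.82y)^{3/2}>0.2$. In both cases the right-hand side of \eqref{eq:four-final} is negative. This proves \eqref{eq:remaining}.
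\end{proof}

\section{The hyperbolic case}\label{sec:hyp}

In $\HH^n$ the radius $R$ cannot be scaled away. We shall bound $\calL$ and $\calD$ in terms of the single parameter $\alpha_0=\alpha(R)\in(0,1]$. Besides $x=\lambda(r)/\lambda(R)$, we use the variable $z=g(r)/g(R)$.

\subsection{A radial comparison estimate}

\begin{lemma}\label{lem:hyp}
We have $p\leq2-\alpha$, and
\begin{equation}\label{eq:zx}
 z^{-2}\leq1+\alpha_0(x^{-2}-1)\qquad\text{for }0<r\leq R.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=3-2\alpha-\tau-p$, so that $j(0+)=0$. By \eqref{eq:system},
\[
 \dot j=3\alpha(\tau+p-1)-2\tau(1-\tau)-\beta(1+\tau-p).
\]
We eliminate $p$ in favor of $j$ and use $\beta(\alpha-1+\tau)=(1-\tau)(p-\alpha)$. The result is
\[
 \dot j+\bigl(3\alpha+\beta-2(1-\tau)\bigr)j=6(1-\alpha)(\alpha-1+\tau).
\]
Lemma \ref{lem:g} and \eqref{eq:ode} give $j\geq0$. Since $\tau\geq1-\alpha$, it follows that $p\leq2-\alpha$.

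The dot derivative of $\log(\alpha\lambda^2/g^2)$ equals $j$. Thus $\alpha z^{-2}\leq\alpha_0x^{-2}$ for $r\leq R$, which means
\[
 -\frac{d(z^{-2})}{dx}\leq2\alpha_0x^{-3}.
\]
Integration from $x$ to $1$ gives \eqref{eq:zx}.
\end{proof}

\subsection{Proof of the hyperbolic Weinstock inequality}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $n\geq6$ and $h<a$. By Corollary \ref{cor:gain}, it suffices to show that $\calL<\calD$. Put
\[
 c_0=\frac c{g(R)^2},\qquad v=\frac{g(h)^2}c\in[0,1),\qquad
 N=2^{6-n}c\,\lambda(R)^{n-2}\,\frac{\alpha_0(1-v^2)}{\sqrt{1+\alpha_0}}>0.
\]
By \eqref{eq:c} and Lemma \ref{lem:hyp}, $c_0\leq(2-\alpha_0)/m$.

We first estimate $\calL$. Let $x_a=\lambda(a)/\lambda(R)$. Since $m\geq5$, inequality \eqref{eq:zx} at $r=a$ gives
\[
 x_a^2\leq\frac{\alpha_0c_0}{1-c_0+\alpha_0c_0}\leq\frac{\alpha_0(2-\alpha_0)}{3+3\alpha_0-\alpha_0^2}.
\]
For $0\leq t\leq1$ we have
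\[
 (3+3t-t^2)^2-6t(2+t)(2-t)^2=(3-5t)^2+2t^2+t^3(6-5t)>0.
\]
Consequently,
\[
 x_a^4\leq\frac{\alpha_0}{6(2+\alpha_0)}\leq\frac{\alpha_0}{12\sqrt{1+\alpha_0}},
\]
and in particular $x_a<\frac12$. By Lemma \ref{lem:g}, $s\lambda\leq1$ and $\lambda/g$ is non-decreasing. Hence
\begin{equation}\label{eq:L-hyp}
 \calL\leq c\int_h^a\lambda^{n-2}\frac{g'}g\,dr
 \leq c\,\lambda(a)^{n-2}\,\frac{1-v^{(n-2)/2}}{n-2}
 \leq c\,\lambda(a)^{n-2}\,\frac{1-v^2}4\leq\frac N{48}.
\end{equation}

We turn to $\calD$. Since $g/T$ is non-decreasing, for $r\leq R$ we have
\[
 \sigma\,dr=\sigma T\,\frac{dx}x\geq\alpha_0z\,\frac{dx}x.
\]
By \eqref{eq:g}, $T(h)^2/T^2\leq(n/m)^2g(h)^2/g^2\leq\frac{36}{25}vc_0z^{-2}$. Restricting the integral to $x\geq\frac59$, we obtain
\[
 \calD\geq\frac45\gamma_n\,2^{6-n}c\,\lambda(R)^{n-2}\alpha_0\int_{5/9}^1F(z^{-2})(1-x)x^3\,dx,
\]
where
\[
 F(t)=t^{-1/2}\Bigl(\frac1{c_0t}-1\Bigr)_+\Bigl(1-\frac{36}{25}vc_0t\Bigr)_+^{m/2}.
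\]
Each factor of $F$ is nonnegative, non-increasing and convex, so $F$ has the same properties. We have
\[
 \int_{5/9}^1(1-x)x^3\,dx>0.036,\qquad\int_{5/9}^1(1-x)x\,dx<0.07.
\]
Thus the mean of $x^{-2}-1$ with respect to $(1-x)x^3\,dx$ on $[\frac59,1]$ is less than $1$. By \eqref{eq:zx} and Jensen's inequality,
\[
 \int_{5/9}^1F(z^{-2})(1-x)x^3\,dx\geq0.036\,F(1+\alpha_0).
\]
Next, $c_0(1+\alpha_0)\leq9/(4m)\leq9/20$, and $\bigl(1-\frac{81v}{25m}\bigr)^{m/2}$ is non-decreasing in $m\geq5$. Therefore
\[
 F(1+\alpha_0)\geq\frac{11}9\,\frac{(1-0.65v)^{5/2}}{\sqrt{1+\alpha_0}}.
\]
The tangent line to $t^{5/2}$ at $t=\frac9{16}$ gives the first of the inequalities
\[
 (1-0.65v)^{5/2}\geq0.698-0.686v\geq\tfrac25(1-v^2).
\]
The second holds because $0.4v^2-0.686v+0.298$ has negative discriminant. Since $\gamma_n\geq16/(3\pi)$, we conclude that
\[
 \calD\geq\frac45\cdot\frac{16}{3\pi}\cdot0.036\cdot\frac{11}9\cdot\frac25\,N>0.023\,N>\frac N{48}.
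\]
Together with \eqref{eq:L-hyp}, this proves \eqref{eq:remaining}.
\end{proof}

\appendix
\section{The four-dimensional radial calculation}\label{app}

We construct the functions of Lemma \ref{lem:four}. Property (1) defines them outside $[\frac12,1]$. Note that $w$ is positive and increasing on $[\frac12,\infty)$. Put $r_1=0.69$, and define $Z_1$ by
\[
 r^3Z_1(r)=\frac{223r^4-67}{216}+\frac3{20}(1-5r^4+4r^5).
\]
Then
\begin{equation}\label{eq:Z1}
 Z_1'+\frac{3Z_1}r=\frac{223}{54}-3(1-r),\qquad Z_1(1)=w(1),\qquad r_1^3Z_1(r_1)=-0.0023\ldots<0.
\end{equation}
We set
\[
 (Z,Y)=(0,w)\ \text{ on }[\tfrac12,r_1],\qquad
 (Z,Y)=\bigl((Z_1)_+,\,r(1-r)\bigr)\ \text{ on }(r_1,1].
\]
By \eqref{eq:Z1}, the function $Z$ is locally Lipschitz, and the differential inequality in (2) is an equality where $Z>0$. Almost everywhere on $\{Z=0\}$ it follows from $Y\leq r$.

The bound $Z^2+Y^2\leq w^2$ is clear on $[\frac12,r_1]$. On $(r_1,1]$ we have
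\[
 Y\leq r_1(1-r_1)=0.2139<0.218<w(r_1)\leq w,
\]
which settles the points where $Z=0$. For the remaining points, write $t=1/r$ and factor
\[
 w-Z_1=(1-r)^2\eta,\qquad\eta=\frac{432+559t+366t^2+173t^3}{1080}.
\]
Where $Z>0$ we have $w^2-Z^2\geq(1-r)^2\eta w$. So it is enough to show that $\eta w/r^2\geq1$ for $1\leq t\leq\frac{100}{69}$. The weighted arithmetic--geometric mean inequality gives $\eta\geq\frac{17}{12}t^{181/153}\geq\frac{17}{12}t^{7/6}$. Hence
\[
 \frac{\eta w}{r^2}\geq\frac{17}{12}\,t^{7/6}\Bigl(1-\frac8{27}t^2+\frac1{54}t^4\Bigr).
\]
The last factor is positive and concave on this interval. The right-hand side is therefore log-concave, and it attains its minimum at an endpoint. At $t=1$ it equals $\frac{221}{216}$. At $t=\frac{100}{69}$ it exceeds $\frac{17}{12}\cdot1.541\cdot0.459>1$. This proves (2).

Property (3) follows from
\begin{align*}
 \int_0^1Yr^2\,dr&=\Bigl[\frac{r^5}5+\frac r{54}-\frac{8r^3}{81}\Bigr]_{1/2}^{r_1}
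 +\Bigl[\frac{r^4}4-\frac{r^5}5\Bigr]_{r_1}^1=0.033062\ldots,\\
 \int_0^1Y\,dr&=\Bigl[\frac{r^3}3-\frac1{54r}-\frac{8r}{27}\Bigr]_{1/2}^{r_1}
 +\Bigl[\frac{r^2}2-\frac{r^3}3\Bigr]_{r_1}^1=0.059858\ldots
\end{align*}

\end{document}
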